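\documentclass{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\title[A classification of Pfaffian embeddings]{A classification of Pfaffian embeddings from $(2m,3m,3m+2)$- into flat $(4m,4m+3)$-geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\CSp}{CSp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\begin{abstract}
McMillan characterized the $(2,3,5)$-manifolds that have a Pfaffian embedding into the space of isotropic $2$-planes in $\R^6$ by an overdetermined system of conditions on their Cartan geometries.
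We give the general solution of this embedding problem, and of its analogue for the $(2m,3m,3m+2)$-manifolds of Hwang and Li and the isotropic $2$-planes in $\R^{2m+4}$, for every $m$.
The image of an embedding is locally the family of contact lines that meet a Legendrian submanifold of $\PP^{2m+3}$.
This gives a normal form with one free function of $m+1$ variables.
At a general point, the distribution determines the Legendrian submanifold up to congruence.
If the cubic form in the symbol has nonzero Hessian, which is automatic for $m\le 4$, then the embedding itself is unique up to congruence, with two families of exceptions: the flat models, and the distributions that come from semisimple cubic Jordan algebras.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{The problem}
A map $f\colon (M,D)\to(N,D')$ between manifolds with distributions is \emph{Pfaffian} if $df(D)\subset D'$.
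Once a target is fixed, one would like to know which sources have Pfaffian embeddings into it, what the embeddings are, and how many of them a given source has.
Our target is the space $N=\Iso_2(V)$ of isotropic $2$-planes in a symplectic vector space $V$ of dimension $2m+4$, with its invariant distribution $D'$ of rank $4m$ and corank $3$.
Two maps into $N$ are \emph{congruent} if they differ by an element of the conformal symplectic group $\CSp(V)$.
Manifolds and maps are real and $C^\infty$.
The existence question is local, so we work with immersions.

\subsection{Motivations}
The case $m=1$, with $D$ the derived rank $3$ distribution of a $(2,3,5)$-manifold, was studied by McMillan \cite{McM}.
His main theorem says that an embedding exists exactly when the Cartan bundle of $M$ has a reduction to a certain $4$-dimensional group, on which five specified $1$-forms and two specified combinations of curvature derivatives vanish.
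He deduces that the Cartan quartic must have a real double root, and he gives two examples, both homogeneous.
The criterion is itself an overdetermined differential system, and \cite{McM} does not determine its solutions.

McMillan also proposes the same problem for $m>1$, taking as sources the $(2m,3m,3m+2)$-manifolds of Hwang and Li \cite{HL}.
The symbol of such a manifold is a cubic form $F$ in $m$ variables, whose type may change from point to point.
We are not aware of an earlier characterization of the embeddable ones for any $m>1$.

\subsection{Discussion---the results}
A point of $N$ is a line in $\PP V$ tangent to the contact structure, or \emph{contact line}.
The contact lines that meet a Legendrian submanifold $S\subset\PP V$ without being tangent to it form a manifold $M(S)$ of dimension $3m+2$.
We prove three statements for all $m$.
The image of every embedding is locally some $M(S)$ (Theorem \ref{thm:class}).
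At a general point, $S$ is determined up to congruence by the abstract distribution (Theorem \ref{thm:image}), so the embeddable distributions really do depend on one function of $m+1$ variables.
When $F$ has nonzero Hessian, the embedding is unique up to congruence outside of an explicit list (Theorem \ref{thm:rigid}).
In the case treated in \cite{McM}, the outcome is the following.

\begin{theorem}\label{thm:235}
A $(2,3,5)$-manifold has a Pfaffian embedding into $\Iso_2(\R^6)$ near a point if and only if it is isomorphic near that point to the distribution of a Monge equation
\begin{equation}\label{eq:monge}
 z'=\frac{(y''+Bz)^2}{A}-Cz^2 ,
\end{equation}
where, for some function $g(x,y)$,
\begin{gather*}
 A=g_{xxx}+3y'g_{xxy}+3(y')^2g_{xyy}+(y')^3g_{yyy}\neq0,\\
 B=g_{xxy}+2y'g_{xyy}+(y')^2g_{yyy},\qquad C=g_{xyy}+y'g_{yyy}.
\end{gather*}
Any two Pfaffian immersions of a connected $(2,3,5)$-manifold into $\Iso_2(\R^6)$ are congruent, unless a dense open subset of it is locally isomorphic to
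\[ z'=(y'')^2\qquad\text{or}\qquad z'=\frac{(y''+z)^2}{3y'} . \]
The first of these has infinitely many local embeddings up to congruence, and a general germ of the second has exactly two.
\end{theorem}

Thus \eqref{eq:monge} is the general solution of McMillan's conditions.
The two exceptions to uniqueness turn out to be his two examples.

Two things are not done here.
For $m>1$ we characterize embeddability by a normal form, and we do not translate this into curvature conditions.
When the Hessian of $F$ vanishes, Theorems \ref{thm:class} and \ref{thm:image} still hold, but there are more sources with several embeddings. We exhibit one and do not list them all.

\subsection{Discussion---the method}
The annihilator of $D'$ at a plane $E$ is $\Sym^2E$.
Pointwise linear algebra shows that an embedded $M$ is annihilated by a perfect square $e^2$, and the points $e$ sweep out $S$.
No prolongation is needed.

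Uniqueness takes more work.
We use the contact manifold attached to the distribution, as in \cite{HL,HT}.
Two embeddings give two charts on it, hence a local contact transformation $\varphi$ of $\PP V$ that takes the lines of $M(S)$ to lines.
A count of jets in the manner of Siegel shows that $\varphi$ is algebraic.
If $S$ spans $\PP V$, a monodromy argument modeled on the Cartan--Fubini extension theorem of Hwang and Mok \cite{HM} shows that $\varphi$ is rational.
We then prove that its degree is $1$ or $3$, and we analyze the cubic case.

Several of the objects involved are known.
If $S$ is a cone, then $M(S)$ is a family of lines on the Heisenberg group of the kind studied by Hwang \cite{Hw}.
For $m=1$, Hwang and The \cite{HT} match nonhomogeneous Legendrian curves in $\PP^3$ with nontransitive $(2,3,5)$-distributions having six symmetries; this is the closest precedent for Theorem \ref{thm:image}.
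The lines of $M(S)$ through a point form Buczy\'nski's hyperplane reduction of $S$ \cite{Bu}.
For the Legendrian varieties attached to cubic forms see Landsberg and Manivel \cite{LM}, and for the cubic Cremona involution attached to a Jordan algebra see Pirio and Russo \cite{PR}.

\subsection{The structure of the paper}
Section \ref{sec:background} describes the sources, the target, and Legendrian submanifolds.
Section \ref{sec:embeddable} states the main theorems and proves the classification.
Section \ref{sec:compare} studies the transformation that relates two embeddings, and Section \ref{sec:unique} deduces the uniqueness theorems.
Section \ref{sec:examples} shows that the exceptions occur and that the Hessian hypothesis is needed.

\section{Background}\label{sec:background}
\subsection{Curved $(2m,3m,3m+2)$-manifolds}
Let $F$ be a cubic form on an $m$-dimensional space $U$, regarded also as a symmetric trilinear form.
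It defines a graded Lie algebra
\begin{gather*}
 \frg(F)=(\R^2\otimes U)\oplus U^*\oplus\R^2,\\
 [a\otimes u,b\otimes v]=(a\wedge b)F(u,v,\cdot),\qquad [\xi,a\otimes u]=\xi(u)a .
\end{gather*}
We call $F$ \emph{nondegenerate} if $F(u,\cdot,\cdot)=0$ only for $u=0$.
We say that $F$ has \emph{nonzero Hessian} if the polynomial $\det F''$ is not identically zero.
The second condition implies the first, and the two are equivalent for $m\le4$ by the theorem of Gordan and Noether \cite{GN}.

Following \cite{HL}, a \emph{$(2m,3m,3m+2)$-manifold} is a manifold with distributions $K\subset D=[K,K]\subset TM$ such that the symbol $K\oplus D/K\oplus TM/D$ at each point $q$ is isomorphic to $\frg(F_q)$ for a nondegenerate cubic $F_q$.
For $m=1$ these are the $(2,3,5)$-manifolds.
If $\theta$ is a nonvanishing section of the annihilator $D^\perp$, then the kernel of $d\theta$ on $D$ is $a\otimes U$, where $\theta(a)=0$.
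These kernels span $K$, so $D$ determines $K$.
Pfaffian maps always refer to $D$.
The \emph{flat model} of $F$ is the simply connected Lie group of $\frg(F)$, with its left invariant distributions.

\subsection{Flat $(4m,4m+3)$-manifolds}
Let $\alpha$ be the symplectic form of $V$, where $\dim V=2m+4$ and $m\geq1$.
We often use one letter for a nonzero vector and the line it spans.
The form $\alpha(w,dw)$ defines the contact structure of $\PP V$, and we identify the contact hyperplane at $w$ with $H_w=w^\perp/w$.

A tangent vector to $N$ at $E$ is a map $\tau\in\Hom(E,V/E)$ for which
\[ \vartheta_{ab}(\tau):=\alpha(a,\tau b),\qquad a,b\in E, \]
is symmetric in $a$ and $b$.
The invariant distribution is $D'_E=\Hom(E,E^\perp/E)$, and $\vartheta$ identifies $\Sym^2E$ with its annihilator.
For local sections $a,b$ of the tautological bundle we have $\vartheta_{ab}=\alpha(a,db)$.
Hence
\begin{equation}\label{eq:levi}
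 d\vartheta_{ab}(\tau,\tau')=\alpha(\tau a,\tau'b)+\alpha(\tau b,\tau'a)\qquad\text{for }\tau,\tau'\in D'_E .
\end{equation}

\subsection{Legendrian submanifolds}\label{sec:legendrian}
Use coordinates $(s,X,Y,\zeta)$ on $\R\oplus\R^k\oplus\R^k\oplus\R$, with symplectic form $ds\wedge d\zeta+\sum dX^i\wedge dY_i$.
A function $g(X)$ defines the Legendrian submanifold
\[ Z_g=\{[1:X:\partial g:2g-X\cdot\partial g]\}. \]
The cone $\hat S$ over any Legendrian submanifold $S$ is Lagrangian, and we write $\hat T_e$ for its tangent space at $e$.
Choose coordinates with $e=(1,0,0,0)$ and $\hat T_e=\{Y=0,\ \zeta=0\}$.
Near $e$, the cone $\hat S$ is the graph of the differential of a homogeneous function $G=s^2g(X/s)$.
So $S=Z_g$, where $g$ vanishes to order three at $0$.

\begin{lemma}\label{lem:secant}
Let $g$ vanish to order three at $0$, with cubic Taylor term $F$.
If $F$ is nondegenerate, then the germ of $\hat Z_g$ at $X=0$ spans $\R^{2k+2}$.
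If $F$ has nonzero Hessian, then the sums $e_1+e_2$ of two vectors of this germ fill a set with nonempty interior.
\end{lemma}

\begin{proof}
In the first case the leading terms $1,X^i,\partial_iF,-F$ of the coordinate functions are linearly independent.
For the second, it suffices to find two transverse tangent spaces.
The tangent space over $(1,X)$ is the graph of $G''(1,X)$, and $G''(1,0)=0$.
Euler's identity gives
\[ \det\begin{pmatrix}2F&-\partial F^{t}\\-\partial F&F''\end{pmatrix}=\tfrac12F\det F'' , \]
and this nonzero polynomial is the leading term of $\det G''(1,X)$.
\end{proof}

We will combine the lemma with the fact that a cubic form that is singular at $e_1$ and $e_2$ vanishes at $e_1+e_2$.

A nonzero cubic form $J$ on $\R^{m+1}$ will be called a \emph{Jordan cubic} if there is a cubic form $J_*$ on the dual space with
\begin{equation}\label{eq:adjoint}
 \partial J_*(\partial J(X))=J(X)X .
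\end{equation}
Over $\C$, such a form is either $yQ(x^1,\dots,x^m)$ with $Q$ a nondegenerate quadric, or the determinant of one of the four simple Jordan algebras of rank three, with $m=5,8,14,26$; see Subsection \ref{sec:jordan}.
The corresponding $Z_J$ are open subsets of the subadjoint varieties of dimension at least two \cite{LM}.

\section{Embeddable $(2m,3m,3m+2)$-manifolds}\label{sec:embeddable}
\subsection{The main theorems}
For a Legendrian submanifold $S\subset\PP V$, let
\[ M(S)=\{(e,E)\in S\times N : e\subset E,\ E\not\subset\hat T_e\}. \]
For a function $g(x^1,\dots,x^m,y)$, define on the space with coordinates $(x^i,y,p_i,u^i,z)$ the forms
\begin{equation}\label{eq:normal}
\begin{aligned}
 \theta^1&=dy-p_i\,dx^i,\\
 \theta^2&=dz-2u^i\,dp_i+\bigl(A_{ijk}u^iu^j-2zB_{ik}u^i+z^2C_k\bigr)dx^k .
\end{aligned}
\end{equation}
Here repeated indices are summed, and with $\delta_i=\partial_{x^i}+p_i\partial_y$ the coefficients are
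\[ A_{ijk}=\delta_i\delta_j\delta_kg,\qquad B_{ik}=\delta_i\delta_kg_y,\qquad C_k=\delta_kg_{yy}. \]
The first theorem makes no assumption on the symbol of the source.

\begin{theorem}\label{thm:class}
Let $N=\Iso_2(\R^{2m+4})$.
\begin{enumerate}
\item For every Legendrian submanifold $S$, the projection $M(S)\to N$ is an immersion, and $D'$ induces on $M(S)$ a distribution of rank $3m$ and corank $2$.
\item Let $D$ have corank at most $2$, and let $f\colon(M,D)\to(N,D')$ be a Pfaffian immersion.
Then $\rank D\le3m$.
If equality holds, then near each point $f$ is an isomorphism of $(M,D)$ onto an open subset of $M(S)$, for a unique Legendrian germ $S$.
\item Near each point, the distribution of $M(S)$ has the form $\theta^1=\theta^2=0$, where $S=Z_g$.
It defines a $(2m,3m,3m+2)$-manifold exactly where the cubic $(A_{ijk})$ is nondegenerate, and then $F$ is this cubic.
\end{enumerate}
In particular, a $(2m,3m,3m+2)$-manifold locally has Pfaffian embeddings into $N$ if and only if it locally has the form \eqref{eq:normal} for some function $g$.
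\end{theorem}

We call $S$ the \emph{focal submanifold} of $f$.

\begin{theorem}\label{thm:image}
Let $f,\tilde f\colon M\to N$ be Pfaffian immersions of a $(2m,3m,3m+2)$-manifold.
For each $q$ in a dense open subset of $M$, there is $\sigma\in\CSp(V)$ that takes $f(q)$ to $\tilde f(q)$ and the focal germ of $f$ at $q$ to that of $\tilde f$.
Consequently $\tilde f=\sigma\circ f\circ\psi$ near $q$, where $\psi$ is a local automorphism of $(M,D)$ that fixes $q$.
\end{theorem}

\begin{theorem}\label{thm:rigid}
Let $M$ be a connected $(2m,3m,3m+2)$-manifold such that each $F_q$ has nonzero Hessian.
Any two Pfaffian immersions of $M$ into $N$ are congruent, unless each point of a dense open subset has a neighborhood isomorphic to an open subset of
\begin{enumerate}
\item the flat model of a cubic $F$, or
\item $M(Z_J)$ for a Jordan cubic $J$.
\end{enumerate}
Up to congruence, a germ of a flat model has infinitely many Pfaffian embeddings, and a general germ of $M(Z_J)$ has exactly two.
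\end{theorem}

\subsection{The focal submanifold}
We prove parts (1) and (2) of Theorem \ref{thm:class}.

Let $\bar M(S)$ be the manifold of all pairs $(e,E)\in S\times N$ with $e\subset E$.
It fibers over $S$ with fibers $\PP(e^\perp/e)$, so its dimension is $(m+1)+(2m+1)=3m+2$.
The kernel of the differential of $\bar M(S)\to N$ at $(e,E)$ is $(E\cap\hat T_e)/e$.
So $M(S)$ is exactly the locus where this map is an immersion.

Write $E=\langle e,w\rangle$.
On $M(S)$, the form $\vartheta_{ee}=\alpha(e,de)$ vanishes.
The form $\vartheta_{we}=\alpha(w,de)$ vanishes on the fibers over $S$, but it is nonzero because $w\notin\hat T_e=\hat T_e^\perp$.
The form $\vartheta_{ww}$ is nonzero on the fibers.
The induced distribution therefore has corank $2$, which proves (1).

Now let $f$ be as in (2), and let $E=f(q)$.
The map $f^*\colon\Sym^2E\to D_q^\perp$ has a nonzero kernel.
Take $\beta\neq0$ in it and extend $\beta$ to a local section.
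Then $f^*\vartheta_\beta$ is a section of $D^\perp$ that vanishes at $q$, so its exterior derivative vanishes on $D_q$.
By \eqref{eq:levi}, $df(D_q)$ is isotropic for the form $\beta\otimes\alpha$ on the $4m$-dimensional space $E^*\otimes(E^\perp/E)$.
If $\beta$ has rank $2$, this form is nondegenerate, and $\rank D\le2m$.
If $\beta$ has rank $1$, the form has rank $2m$, and $\rank D\le3m$.

Suppose that $\rank D=3m$.
Then every nonzero element of $\ker f^*$ has rank $1$.
A smooth conic contains no line, so $\ker f^*$ is one-dimensional at every point.
Hence $D$ has corank $2$ and equals $df^{-1}(D')$, and $\ker f^*$ is spanned by $e^2$ for a smooth map $e\colon M\to\PP V$.

We have $\alpha(e,de)=f^*\vartheta_{ee}=0$.
So the map $e$ is isotropic, and its rank is at most $m+1$.
On the other hand, $df$ embeds $\ker de$ in $\Hom(E/e,e^\perp/E)$, which has dimension $2m+1$.
Since $\dim M=3m+2$, the rank of $e$ is exactly $m+1$ everywhere.
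Locally, then, the image of $e$ is a Legendrian submanifold $S$.
The map $(e,f)\colon M\to\bar M(S)$ is an immersion between manifolds of equal dimension, and it takes values in $M(S)$ because $f$ is an immersion.
Finally, $S$ is unique, because on any $M(S)$ the point $e$ is recovered from $\ker f^*$. \qed

\subsection{The normal form}\label{sec:normal}
We prove part (3).
Fix $(e_0,E_0)\in M(S)$ and $w_0\in E_0\setminus e_0$.
Choose a Lagrangian complement to $\hat T_{e_0}$ that contains $w_0$.
This gives coordinates as in Subsection \ref{sec:legendrian}, with $X=(x,y)$, in which $S=Z_g$, the function $g$ vanishes to order three at $0$, and $w_0$ is the basis vector conjugate to $y$.
We call such coordinates \emph{centered}.

Each nearby point of $M(S)$ is spanned by unique vectors
\[ e=(1,X,\partial g,2g-X\cdot\partial g),\qquad w=(0,v,g''v+\xi,*), \]
where $\xi=(-p,1)$ and $v=(u,p\cdot u-z)$, and the last entry of $w$ is fixed by $\alpha(e,w)=0$.
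Then
\begin{align*}
 \alpha(w,de)&=-\xi\cdot dX=-\theta^1,\\
 \alpha(w,dw)&=v\cdot d\xi-\xi\cdot dv+g'''(v,v,dX)=dz-2u^i\,dp_i+g'''(v,v,dX).
\end{align*}
We have $v=u^i\delta_i-z\partial_y$, and $dX\equiv\delta_k\,dx^k$ modulo $\theta^1$.
So the second form equals $\theta^2$ modulo $\theta^1$.
This calculation is valid for every $g$, centered or not.

To find the symbol, set
\[ \omega_i=dp_i-(A_{ijk}u^j-zB_{ik})\,dx^k . \]
At the origin,
\begin{equation}\label{eq:structure}
\begin{gathered}
 d\theta^1=dx^i\wedge\omega_i,\qquad d\theta^2=-2\,du^i\wedge\omega_i,\\
 d\omega_i\equiv-A_{ijk}\,du^j\wedge dx^k \pmod{\theta^2}.
\end{gathered}
\end{equation}
By the first two equations, the kernels of the forms $d\theta|_D$ span a $2m$-dimensional space $K$ that is isotropic for all of these forms.
Any point can be taken as the origin, so this holds everywhere.
Throughout the chart, $\partial_{u^i}$ lies in the kernel of $d\theta^1$, and $d\theta^2(\partial_{u^i},\cdot)=-2\omega_i$.
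Therefore $K=\{\theta^1=\theta^2=\omega_i=0\}$.
Up to constant rescalings, \eqref{eq:structure} are the structure equations of $\frg(F)$ with $F=(A_{ijk})$.
This completes the proof of Theorem \ref{thm:class}. \qed

\medskip
For $m=1$ the equations of $K$ read
\[ y'=p,\qquad y''=Au-Bz,\qquad z'=2uy''-Au^2+2Buz-Cz^2=Au^2-Cz^2 . \]
Eliminating $u$ gives \eqref{eq:monge}, and so the first assertion of Theorem \ref{thm:235}.

For $w\in E\setminus e$, let $Z^w\subset\PP H_w$ be the germ formed by the directions of the lines of $M(S)$ near $E$ that pass through $w$.
It is the image of $\hat S\cap w^\perp$.
In coordinates centered at $(e,w)$ we have $w^\perp=\{y=0\}$, so that $Z^w=Z_{g(\cdot,0)}$.
The cubic term of $g(\cdot,0)$ is a multiple of $F$.
Thus Lemma \ref{lem:secant} applies to $Z^w$, with $F$ the cubic of the symbol.

\section{Comparison of two embeddings}\label{sec:compare}
In this section and the next, $M$ is a $(2m,3m,3m+2)$-manifold with two Pfaffian immersions $f$ and $\tilde f$.
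Objects that belong to $\tilde f$ carry a tilde.
A vector used as a subscript on a function denotes a directional derivative.

\subsection{The contact transformation}
Let $P=\PP(D^\perp)$.
This is a $\PP^1$-bundle over $M$, and it has a tautological hyperplane field.
If $f(q)=E=\langle e,w\rangle$, then $f^*$ identifies $D_q^\perp$ with $\Sym^2E/e^2$, and in this quotient
\begin{equation}\label{eq:square}
 (w+te)^2=w^2+2t\,ew .
\end{equation}
So squaring extends to a projective isomorphism $\PP E\to P_q$, which takes $e$ to $ew$.
The inverses of these isomorphisms define a map $\pi\colon P\to\PP V$, and the points $ew$ define a section $\Sigma\subset P$.
Congruent immersions have the same section $\Sigma$.

At a point of $P\setminus\Sigma$ with image $w$, the kernel of $d\pi$ is $(\hat T_e\cap w^\perp)/e$, which has dimension $m$.
So $\pi$ is a submersion there.
It pulls back $\alpha(w,dw)$ to $f^*\vartheta_{ww}$, and hence the contact structure to the tautological field.
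The fibers of $\pi$ are therefore the Cauchy characteristic leaves of that field, which do not depend on $f$.

It follows that near any point of $P\setminus(\Sigma\cup\tilde\Sigma)$ we have
\[ \tilde\pi=\varphi\circ\pi \]
for a local contact transformation $\varphi$ of $\PP V$.
It maps each line $f(q)$ projectively to the line $\tilde f(q)$.
The immersions are congruent near $q$ exactly when $\varphi$ is a projective transformation.

After composing $\tilde f$ with an antisymplectic map if necessary, we can lift $\varphi$ to a local map $\Phi$ of $V$, homogeneous of degree one, with
\[ \alpha(\Phi,d\Phi)=\alpha(w,dw). \]
The derivative $\Phi'$ is symplectic.
Differentiating this condition shows that
\[ T(a,b,v):=\alpha(\Phi_a,\Phi_{bv}) \]
is totally symmetric.
By homogeneity, $T(w,\cdot,\cdot)=0$ at the point $w$.

Put $\tilde w=\Phi(w)$, and write $\Phi(w+te)=a(t)\tilde w+b(t)\tilde e$.
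The squares of $w+te$ and of $\Phi(w+te)$ define the same element of $D^\perp_q$.
By \eqref{eq:square}, the functions $a^2$ and $ab$ are affine in $t$.
After rescaling $\tilde e$, this says that
\begin{equation}\label{eq:line}
 \Phi(w+te)=\frac{(1+ct)\tilde w+t\tilde e}{\sqrt{1+ct}},\qquad \tilde e=\Phi_e-\frac c2\Phi ,
\end{equation}
for a number $c=c(e,w)$.
Moreover, $c=0$ if and only if $\Sigma_q=\tilde\Sigma_q$.

\subsection{Algebraicity}
\begin{lemma}\label{lem:nash}
The transformation $\varphi$ is analytic and algebraic.
If $M$ is connected, and $f$ and $\tilde f$ are congruent on some nonempty open subset, then they are congruent.
\end{lemma}

\begin{proof}
Fix $w$ in the domain of $\varphi$, and use affine charts at $w$ and $\varphi(w)$.
By Lemma \ref{lem:secant}, there are $2m+2$ lines of the family through $w$ whose directions span $H_w$.
Since $\pi$ is a submersion, each of them is a leaf of a foliation of a neighborhood of $w$ by lines of the family.
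These foliations span the contact distribution.
By Chow's theorem, there are an integer $l$ and a ball $O$ about $w$ such that each point of $O$ is joined to $w$ by a chain of $l$ segments of leaves.

Let $\psi$ be a polynomial of degree at most $k$ in the affine coordinates and the components of $\varphi$.
For one of the foliations, take coordinates $(t,\eta)$, where $t$ is an affine parameter on the leaves.
Since $\varphi$ is projective on the leaves, the product of $\psi$ with a certain nonvanishing function has the form $\sum_{j\le2k}a_j(\eta)t^j$.
So if $\psi$ vanishes to order $\nu$ at a point, then it vanishes to order at least $\nu-2k$ at all points of the leaf through it.
Consequently, $\psi|_O$ is determined by the $2kl$-jet of $\psi$ at $w$.

These restrictions thus span a space whose dimension is at most a constant times $k^{2m+3}$.
The number of monomials of degree at most $k$ in the coordinates and one component $\varphi_j$ grows like $k^{2m+4}$.
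So $\varphi_j$ satisfies a nontrivial polynomial equation on $O$.
It is therefore semialgebraic, and a smooth semialgebraic function is analytic \cite[Proposition 8.1.8]{BCR}.

By analyticity, if $\varphi$ agrees with a projective transformation on an open subset of a connected domain, then it does so on the whole domain.
So the set of points of $M$ near which the immersions are congruent is closed as well as open, and the projective transformation is locally constant on it.
\end{proof}

\subsection{Rationality}\label{sec:rational}
Let $\cS$ and $\tilde\cS$ be the Zariski closures of the focal submanifolds in $\PP V_\C$.
By the Noetherian property, every nonempty open subset of $M$ contains one on which $\cS$ and $\tilde\cS$ do not change under further shrinking.
We work on such a subset from now on.
Then both varieties are irreducible, of dimension at least $m+1\ge2$.

Assume for the rest of this section that $\cS$ spans $\PP V_\C$.
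Let $I$ be the variety of pairs $(e,w)$, where $e$ is a nonsingular point of $\cS$, and $w\in\PP(e^\perp)$ does not lie in $e+(\hat T_e\cS)^\perp$.
The excluded subspace has dimension at most $m+3<\dim e^\perp$, so $I$ is nonempty and irreducible.
The real pairs that come from any open subset of $P$ are Zariski dense in $I$.
By a \emph{general line} we mean the affine line $\{w+te:t\in\C\}$, for a general $(e,w)\in I$.

The projection $I\to\PP V_\C$ is a submersion, because the equation $\alpha(\dot e,w)=-\alpha(e,\dot w)$ can always be solved for $\dot e\in\hat T_e\cS$.
Its general fiber is an open subset of a general hyperplane section of $\cS$.
By Bertini's theorem this section is irreducible, and it spans the hyperplane $w^\perp$.

\begin{lemma}\label{lem:general}
A general line misses any given subvariety of codimension at least two.
It meets any given hypersurface, and does so transversally.
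\end{lemma}

\begin{proof}
The first assertion, and transversality, follow from the fact that $I\to\PP V_\C$ is a submersion, by a dimension count and generic smoothness.
Suppose that a general line misses the zero set of a nonconstant form $b$.
Then $b(w+te)$ is constant in $t$, so $b_e(w)=0$ on $I$.
For general $w$, these vectors $e$ span $w^\perp$, which contains $w$.
Euler's identity gives $b(w)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:rational}
The transformation $\varphi$ is rational.
\end{lemma}

\begin{proof}
Let $\Gamma\to\PP V_\C$ be the normalization in the field generated by the components $\varphi_j$.
Let $\Gamma^\circ$ be a dense open subset on which this map is \'etale and the $\varphi_j$ are regular.
The fiber product of $I$ and $\Gamma^\circ$ is irreducible, because $I\to\PP V_\C$ is a submersion with irreducible general fiber.
The real pairs $(e,w)$, lifted by the given branch of $\varphi$, are Zariski dense in it.
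At these pairs $\varphi_j(w+te)$ is fractional linear in $t$, so
\[ 2(\varphi_j)_e(\varphi_j)_{eee}=3(\varphi_j)_{ee}^2 . \]
This equation then holds on the whole fiber product.
Thus every branch of $\varphi$ is fractional linear on a general line, and in particular it is single valued there.

Suppose that $\Gamma$ has degree greater than one.
Since $\PP V_\C$ is simply connected, purity of the branch locus shows that $\Gamma$ is ramified over a hypersurface.
By Lemma \ref{lem:general}, a general line crosses this hypersurface transversally at a general point.
A small loop in the line around that point permutes the branches nontrivially, which is a contradiction.
\end{proof}

\subsection{The degree}
\begin{proposition}\label{prop:cubic}
Suppose that $\cS$ spans $\PP V_\C$ and that $\varphi$ is not projective.
Then $\cS$ and $\tilde\cS$ have dimension $m+1$, and $\Phi=\Psi/h$, where $\Psi$ is a real cubic map and $r=h^2$ is an irreducible quartic.
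There are a linear map $L$ and a constant $\kappa$ such that, for all $a,b,w\in V$ and all $e$ in the cone over $\cS$,
\begin{gather}
 \alpha(La,\Psi(w))=r_a(w),\qquad \Psi_{ee}(w)=\alpha(e,w)Le,\qquad \alpha(La,Lb)=\kappa\,\alpha(a,b),\label{eq:L}\\
 r_{eeab}=-\kappa\,\alpha(e,a)\alpha(e,b).\label{eq:r}
\end{gather}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:rational}, $\varphi$ is given by a vector $\Psi$ of real forms of degree $d\ge2$ without a common factor.
Write $\Psi=h\Phi$.
Then
\begin{equation}\label{eq:contact}
 \alpha(\Psi,\Psi_a)=r\,\alpha(w,a)\qquad\text{for all }a,
\end{equation}
so $r=h^2$ is a form of degree $2d-2$.

A general line misses the base locus of $\Psi$.
By \eqref{eq:line}, $\Psi(w+te)$ is the product of $(1+ct)\tilde w+t\tilde e$ with a polynomial in $t$, and this polynomial has no complex zero.
Hence
\begin{equation}\label{eq:affine}
 \Psi(w+te)=h(w)\bigl((1+ct)\tilde w+t\tilde e\bigr),\qquad r(w+te)=r(w)(1+ct).
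\end{equation}
By density, $\Psi_{ee}(w)=0$ whenever $e\in\cS$ and $w\in e^\perp$.
By Lemma \ref{lem:general}, each irreducible factor of $r$ has positive degree in $t$ on a general line.
So $r$ is irreducible, and $c=r_e/r$ is nonzero on a general line.

We claim that $d\ne2$.
Otherwise $\Psi(e)=0$ for $e\in\cS$, and so $r(e)=0$ by \eqref{eq:contact}.
Differentiating \eqref{eq:contact} at $w=e$ in the direction $a$ gives $r_a(e)\alpha(e,a)=0$ for all $a$.
The quadric $r$ is then singular along the spanning set $\cS$, which is impossible.

By \eqref{eq:contact}, the image of the hypersurface $\{r=0\}$ under $\varphi$ is isotropic, so its dimension is at most $m+1$.
Setting $t=-1/c$ in \eqref{eq:affine} shows that its closure contains $\tilde\cS$.
So this closure equals $\tilde\cS$, and $\dim\tilde\cS=m+1$.
If $\tilde\cS$ lay in a hyperplane, then $r$ would divide a nonzero linear combination of the components of $\Psi$.
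This is impossible because $2d-2>d$.
Thus $\tilde\cS$ spans, and everything proved so far also applies to $\varphi^{-1}$.
In particular $\dim\cS=m+1$, and $\varphi^{-1}$ is given by a vector $\tilde\Psi$ of forms of some degree $\tilde d\geq3$.

Write $\tilde\Psi(\Psi(w))=\nu(w)w$, where $\nu$ is a form of degree $d\tilde d-1$.
Since $\tilde\Psi(\tilde w+t\tilde e)$ is affine in $t$, equation \eqref{eq:affine} shows that $\nu(w+te)(w+te)$ is $(1+ct)^{\tilde d-1}$ times a vector affine in $t$.
So $\nu(w+te)=\nu(w)(1+ct)^{\tilde d-1}$.
By Lemma \ref{lem:general}, $\nu$ is a constant multiple of $r^{\tilde d-1}$.
Comparison of degrees gives
\[ d\tilde d-1=2(d-1)(\tilde d-1),\qquad\text{that is,}\qquad(d-2)(\tilde d-2)=1 . \]
Therefore $d=3$.

Now $\Psi_{ee}(w)$ is linear in $w$ and vanishes on $e^\perp$, so it equals $\alpha(e,w)L(e)$ for some vector $L(e)$.
Put $a=e$ in \eqref{eq:contact} and differentiate in the direction $e$.
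The result is $\alpha(L(e),\Psi)=r_e$.
Both the values of $\Psi$ and the vectors $e$ span $V$.
So $L$ extends to a linear map, and the first two identities in \eqref{eq:L} hold.
Together they give
\[ r_{eeab}=\alpha(La,Le)\,\alpha(e,b). \]
The left side is symmetric in $a$ and $b$, so $\alpha(La,Le)=\kappa(e)\alpha(a,e)$ for a number $\kappa(e)$.
This says that $e$ is an eigenvector of $L^*L$, where $L^*$ is the symplectic adjoint.
Since $\cS$ is irreducible and spans, $L^*L$ is a scalar $\kappa$.
The remaining identities follow.
\end{proof}

The roles of $f$ and $\tilde f$ can be exchanged.
So on each of the open sets chosen in Subsection \ref{sec:rational}, after shrinking, one of three cases holds:
\begin{enumerate}
\item[(a)] the immersions are congruent;
\item[(b)] both $S$ and $\tilde S$ lie in hyperplanes;
\item[(c)] the conclusions of Proposition \ref{prop:cubic} hold.
\end{enumerate}

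\section{Uniqueness}\label{sec:unique}
\subsection{Uniqueness of the image}\label{sec:image}
We prove Theorem \ref{thm:image}.
It suffices to construct $\sigma$ at the points of a nonempty open subset in each of the cases (b) and (c).
The last assertion of the theorem then follows from Theorem \ref{thm:class}.

\emph{Case \textup{(b)}.}
Let $\hat S\subset o^\perp$.
Then $o\in\hat T_e^\perp=\hat T_e$ for every $e$, so $\hat S$ is locally invariant under translation by $o$.
Choose $w$ with $w\notin o^\perp$ and $\tilde w\notin\tilde o^\perp$, and scale so that $\alpha(o,w)=\alpha(\tilde o,\tilde w)=1$.
Identifying $H_w$ with $\langle o,w\rangle^\perp$, we have
\begin{equation}\label{eq:cone}
 V=\langle o,w\rangle\oplus H_w,\qquad \hat S=\R o+\hat Z^w\quad\text{near }e,
\end{equation}
and likewise for $\tilde S$.
The derivative $\Phi'(w)$ induces a symplectic map $H_w\to H_{\tilde w}$ that takes $Z^w$ to $\tilde Z^{\tilde w}$.
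Its extension by $o\mapsto\tilde o$ and $w\mapsto\tilde w$ is the required $\sigma$.

\emph{Case \textup{(c)}.}
Define a vector field $n$ by $\alpha(a,n)=h_a/2h$.
Since $h$ is homogeneous of degree two, $\alpha(w,n)=1$.
Let
\[ \rho_w(a)=a-2\alpha(a,n)w+2\alpha(a,w)n,\qquad \sigma_w=\Phi'(w)\rho_w . \]
The map $\rho_w$ is $-1$ on $\langle w,n\rangle$ and $+1$ on its symplectic complement.
So $\sigma_w$ is symplectic, and it is homogeneous of degree zero in $w$.
If $\langle e,w\rangle$ is a line of the family, then $\alpha(e,n)=c/4$, and \eqref{eq:line} gives
\begin{equation}\label{eq:sigma}
 \sigma_we=\tilde e,\qquad \sigma_ww=-\tilde w .
\end{equation}
We will show that the variety $\sigma_w(\cS)$ does not depend on $w$.

The first identity in \eqref{eq:L} reads $\alpha(La,\Phi)=2h_a$.
Differentiate it once and twice, and then put $a=w$.
By homogeneity this gives $\alpha(Lw,\Phi_b)=2h_b$ and $\alpha(Lw,\Phi_{bv})=0$.
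Hence
\[ \Phi'n=-\frac{Lw}{4h},\qquad T(n,\cdot,\cdot)=0 . \]
By the symmetry of $T$, it follows that $\Phi''(n,\cdot)=0$.

Take $v\in\langle w,n\rangle^\perp$, so that $h_v=0$.
Differentiating the formula for $\Phi'n$ gives $\Phi'n_v=-Lv/4h$.
Therefore
\[ \alpha(n,n_v)=\frac{\kappa\,\alpha(w,v)}{16h^2}=0,\qquad \alpha(w,n_v)=-\alpha(v,n)=0 . \]
So $\rho=\rho_w$ fixes both $v$ and $n_v$.

Let $e$ be any vector over $\cS$, not necessarily in $w^\perp$.
Put $\lambda=\alpha(e,n)=h_e/2h$ and $\mu=\alpha(e,w)$.
Then $\lambda_v=\alpha(e,n_v)=h_{ev}/2h$.
Since $T$ vanishes when one argument is $w$ or $n$,
\begin{equation}\label{eq:quadric}
 \alpha\bigl(\sigma_we,(\sigma_we)_v\bigr)=T(v,e,e)+\alpha\bigl(\rho e,(\rho e)_v\bigr).
\end{equation}
For the first term, \eqref{eq:L} gives $h\Phi_{ee}=\mu Le-2h_e\Phi_e-h_{ee}\Phi$ and $\alpha(\Phi_v,Le)=-2h_{ev}$.
Hence
\[ T(v,e,e)=-4\mu\lambda_v+4\lambda\,\alpha(e,v). \]
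For the second term, $(\rho e)_v=-2\lambda_vw-2\lambda v+2\alpha(e,v)n+2\mu n_v$.
Using $\alpha(\rho e,a)=\alpha(e,\rho a)$, we get
\[ \alpha\bigl(\rho e,(\rho e)_v\bigr)=4\mu\lambda_v-4\lambda\,\alpha(e,v). \]
So \eqref{eq:quadric} vanishes.
It also vanishes for $v=w$ by homogeneity, and therefore for all $v\in w^\perp$.

Thus, for $v\in w^\perp$, the element $\Xi=\sigma_w^{-1}(\sigma_w)_v$ of $\mathfrak{sp}(V)$ satisfies $\alpha(e,\Xi e)=0$ on $\cS$.
Differentiating along $\cS$ gives $\Xi e\in\hat T_e^\perp=\hat T_e$.
So $\Xi$ belongs to the Lie algebra of the stabilizer of $\cS$.
It follows that $\sigma_w(\cS)$ is constant along curves tangent to the contact structure, and by Chow's theorem it is constant.

By \eqref{eq:sigma}, this variety contains an open subset of $\tilde S$, so it equals $\tilde\cS$.
On a dense open set, $e$ and $\tilde e$ are nonsingular points of $\cS$ and $\tilde\cS$.
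Near such points the real loci of these varieties are $S$ and $\tilde S$, and we take $\sigma=\sigma_w$. \qed

\subsection{The conical exceptions}
We turn to Theorem \ref{thm:rigid}.
Assume that $M$ is connected, that each $F_q$ has nonzero Hessian, and that $f$ and $\tilde f$ are not congruent.
By Lemma \ref{lem:nash}, case (a) occurs nowhere.
We show here that case (b) leads to a flat model.

Suppose first that $\Sigma=\tilde\Sigma$ over an open set.
Then $c=0$, and $\Phi_{ee}=0$ by \eqref{eq:line}.
So the cubic form induced by $T$ on $H_w$ is singular along $Z^w$, and it vanishes by Lemma \ref{lem:secant}.
This means that $\Phi_{aa}\in\R\Phi$ for all $a\in w^\perp$.
Hence $\varphi$ takes all contact lines to contact lines, and so it takes the hyperplanes $\PP(w^\perp)$ to hyperplanes.
Any line through $w$ that is close to a contact line is an intersection of such hyperplanes, so its image is a line.
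In affine charts, the equation $\varphi_a\wedge\varphi_{aa}=0$ then holds for an open set of vectors $a$, hence for all $a$.
So $\varphi$ takes all lines to lines, and it is projective.
This is case (a), which has been excluded.

We may therefore take a point $q$ with $\Sigma_q\neq\tilde\Sigma_q$.
Use the normal form \eqref{eq:normal} of $\tilde f$, centered at $q$.
Choose the fiber coordinate $\varepsilon$ on $P$ in which the tautological form is $\Theta=\theta^1+\varepsilon\theta^2$.
Then $\tilde\Sigma=\{\varepsilon=0\}$, and along this section
\[ d\Theta=dx^i\wedge dp_i+d\varepsilon\wedge\theta^2 . \]
So the vectors $\partial_{u^i}$ are Cauchy characteristic along $\tilde\Sigma$.
Near $\tilde\Sigma_q$, the map $\pi$ of the other immersion $f$ is a submersion, and its restriction to $\tilde\Sigma$ is thus independent of $u$.

Let $w=\pi(\tilde\Sigma_q)$.
The fiber of $\pi$ over $w$ is given by $\varepsilon=x=y=p=z=0$.
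Along it, the images in $H_w$ of $\partial_z,\partial_{p_i},\partial_{x^k}$ are constant, while the image of $\partial_\varepsilon$ traces out $Z^w$.
Up to constant factors, the pairings with the three constant families are the coordinates $s,X^i,Y_k$ of a symplectic coordinate system on $H_w$.
On the fiber,
\[ d\Theta(\partial_\varepsilon,\partial_z)=1,\qquad d\Theta(\partial_\varepsilon,\partial_{p_i})=-2u^i,\qquad d\Theta(\partial_\varepsilon,\partial_{x^k})=A_{ijk}(0)u^iu^j . \]
So the generating function of the Legendrian submanifold $Z^w$ is a nonzero multiple of $F=F_q$ plus a constant.
Hence $Z^w$ is congruent to $Z_F$.

We may assume that the line $f(q)$ does not lie in $o^\perp$, and then $w\notin o^\perp$.
By \eqref{eq:cone}, $S$ is congruent to $Z_g$ with $g(x,y)=F(x)$.
For this $g$, the $A_{ijk}$ are constant and $B=C=0$, and \eqref{eq:structure} holds as a system of equalities at every point.
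These are the Maurer--Cartan equations of $\frg(F)$.
So $M$ is isomorphic to the flat model near $q$.

\subsection{The cubic exceptions}\label{sec:cubicexc}
We keep the same assumptions and consider case (c).

First, $\kappa\neq0$.
Otherwise \eqref{eq:r} says that each cubic $r_a$ is singular along $\hat S$.
Then all sums $e_1+e_2$ of vectors of $\hat S$ lie in the singular locus of the cone $\{r=0\}\subset V_\C$.
By Lemma \ref{lem:secant} applied to $Z^w$, this locus meets $w^\perp$ in dimension at least $2m+2$, for all $w$ in an open set.
But $r$ is irreducible, so the singular locus has dimension at most $2m+2$, and a general hyperplane cuts it in a smaller dimension.
This is a contradiction.

Choose $e,e'\in\hat S$ with $\alpha(e,e')=1$.
By \eqref{eq:r}, the quadratic form
\[ \beta(v,v)=r_{ee'vv}+\kappa\,\alpha(v,e)\alpha(v,e') \]
vanishes on $\hat S$.
Define $\Xi\in\mathfrak{sp}(V)$ by $\beta(a,v)=-\frac\kappa2\alpha(\Xi a,v)$.
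Differentiating \eqref{eq:r} along $\hat S$ in a direction $a\in\hat T_e$ gives
\[ r_{eae'v}=-\tfrac\kappa2\bigl(\alpha(a,e')\alpha(e,v)+\alpha(a,v)\bigr), \]
and there is a similar identity at $e'$.
It follows that
\[ \Xi a=a+2\alpha(a,e')e\quad\text{on }\hat T_e,\qquad \Xi a=-a+2\alpha(a,e)e'\quad\text{on }\hat T_{e'} . \]
So $V=\hat T_e\oplus\hat T_{e'}$, and $\Xi$ is diagonalizable with eigenvalues $3,1,-1,-3$.
The eigenspaces for $3$ and $-3$ are spanned by $e$ and $e'$.

Take coordinates $(s,X,Y,\zeta)$ adapted to the four eigenspaces.
Then $\beta$ is a nonzero multiple of $3s\zeta+X\cdot Y$.
Near $e$ we have $S=Z_g$, and the vanishing of $\beta$ on $S$ reads $X\cdot\partial g=3g$.
So $g$ is a cubic form $J$, which is nonzero because $S$ spans.
The same argument at $e'$ shows that $\cS$ is also parametrized by $[*:-\partial J_*(Y):Y:1]$, for a cubic form $J_*$.
As $\cS$ is irreducible, its general point $[1:X:\partial J:-J]$ has this form too.
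That is,
\[ \frac{X}{J}=\frac{\partial J_*(\partial J)}{J^2}, \]
which is \eqref{eq:adjoint}.
So $J$ is a Jordan cubic, and an open subset of $M$ is isomorphic to an open subset of $M(Z_J)$.
This proves the first assertion of Theorem \ref{thm:rigid}.
The embeddings of the exceptions are counted in Subsections \ref{sec:flat} and \ref{sec:jordan}.

\section{Examples}\label{sec:examples}
\subsection{The flat models}\label{sec:flat}
For any nondegenerate $F$, the function $g(x,y)=F(x)$ gives an embedding $f$ of the flat model.
The group $\GL(\R^2)$ acts on $\frg(F)$ by graded automorphisms.
So it acts on the flat model, fixing the identity, and it is transitive on the fiber of $P$ at the identity.
Composing $f$ with these symmetries moves $\Sigma$ to any point of that fiber.
This gives infinitely many non-congruent embeddings.
For $m=1$, the function $g=x^3/6$ gives the Hilbert--Cartan equation $z'=(y'')^2$, and $S$ is the cone over a twisted cubic.

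\subsection{The Jordan models}\label{sec:jordan}
We first justify the list of Jordan cubics over $\C$.
Equation \eqref{eq:adjoint} implies $J_*(\partial J)=J^2$, so the multiplicative Legendre transform of $J$ is a polynomial.
An irreducible cubic with this property is the determinant of a simple Jordan algebra of rank three, by a theorem of Etingof, Kazhdan and Polishchuk \cite[Theorem 3.10]{EKP} and Chaput and Sabatino \cite{CS}.

For the reducible case, take Jacobian determinants in \eqref{eq:adjoint}.
This shows that $\det J''\ne0$, and that each of its irreducible factors divides $J$.
A reducible cubic with nonzero Hessian is equivalent to $y(Q(x^1,\dots,x^m)+ay^2)$ or to $y(Q(x^2,\dots,x^m)+yx^1)$, with $Q$ nondegenerate.
In the first case the Hessian is a multiple of $y^{m-1}(Q-3ay^2)$, which forces $a=0$.
In the second case $J_*=(\eta_y\eta_1+Q^*(\eta))^2/4\eta_1$, where $\eta$ denotes the dual coordinates and $Q^*(\partial Q)=Q$.
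This is a polynomial only if $m=1$, and then $J$ is again of the first type.

For each cubic on the list, $V$ is a Freudenthal triple system, and the vectors of $\hat Z_J$ are strictly regular elements \cite{Br,Fe}.
Let $r$ be its quartic, and let $\Psi$ be the Hamiltonian vector field of $r$.
We use two standard identities of such systems:
\begin{equation}\label{eq:fts}
 \Psi'(w)\Psi(w)=k\,r(w)\,w,\qquad \Psi_{ee}(w)=k'\alpha(e,w)\,e\quad(e\in\hat Z_J),
\end{equation}
where $k$ and $k'$ are nonzero constants.

In the reducible case, which includes $m=1$, these can be checked by hand.
Here $V=W\oplus W$ for a quadratic space $W$, and $Z_J$ is open in the product of $\PP^1$ with the null quadric of $W$.
Up to scale,
\[ r(a,b)=\langle a,a\rangle\langle b,b\rangle-\langle a,b\rangle^2,\qquad
 \Psi(a,b)=\bigl(\langle a,a\rangle b-\langle a,b\rangle a,\ \langle a,b\rangle b-\langle b,b\rangle a\bigr). \]
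The flow of $\Psi$ preserves the three inner products, which gives the first identity.
The second follows by taking $e=(a_0,0)$ with $a_0$ null.

The second identity in \eqref{eq:fts} is a relation of the form \eqref{eq:r}.
Such a relation determines the quartic in terms of $\kappa$.
Indeed, the partial derivatives of the difference of two solutions are singular along $Z_J$, and so they vanish by Lemma \ref{lem:secant}.
In particular $r$ may be taken real.

By the first identity, $\alpha(\Psi,d\Psi)=-kr\,\alpha(w,dw)$.
So $\Psi$ induces a local contact transformation where $r\neq0$.
By the second, it takes the lines of $M(Z_J)$ to lines.
A vector $\tau\in T_EN$ lies in $D'$ exactly when the contact form vanishes on $\tau$ along the line, and contact transformations preserve this condition.
Thus $\Psi$ induces a second Pfaffian immersion $f'$ near a general point of $M(Z_J)$.
It is not congruent to the inclusion $f$.
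If it were, $r$ would be a constant times a square, whereas $r$ has degree exactly one on a general line, by \eqref{eq:r} and Lemma \ref{lem:general}.

A general hyperplane section of $J$ has nonzero Hessian, so Subsection \ref{sec:cubicexc} applies near a general point of $M(Z_J)$.
Let $\tilde f$ be an embedding of a connected neighborhood that is not congruent to $f$.
Since $Z_J$ spans, case (c) holds on some open subset, with $\kappa\ne0$.
Its quartic is a multiple of $r$, by the uniqueness just noted.
By \eqref{eq:L}, its cubic map differs from $\Psi$ by an element of $\CSp(V)$.
So $\tilde f$ is congruent to $f'$, by Lemma \ref{lem:nash}.
This completes the proof of Theorem \ref{thm:rigid}.

For $m=1$, the only Jordan cubic up to equivalence is $g=x^2y/2$.
It has $A=3y'$, $B=1$ and $C=0$, which completes the proof of Theorem \ref{thm:235}.

This distribution is the non-flat example of \cite{McM}.
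That example has an equivariant embedding, and it is modeled on $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$.
In standard bases $X_i,Y_i,H_i$, its isotropy is spanned by $H_1+H_2$, and $K$ is spanned by $X_1-4X_2$ and $Y_1-Y_2$.
The section $\Sigma$ must be one of the two eigenlines of the isotropy in $D^\perp$.
The involution $X_1\leftrightarrow Y_1$, $4X_2\leftrightarrow Y_2$, $H_i\mapsto-H_i$ preserves $K$ and exchanges these eigenlines.
So there is a second embedding, and Theorem \ref{thm:235} identifies the example.

\subsection{An example with vanishing Hessian}
Let $V$ be the space of pairs $(a,b)$ of symmetric $4\times4$ matrices, with $\alpha=\tr(da\wedge db)$, so that $m=8$.
Let $S$ be the Legendrian submanifold defined by $\rank a=1$ and $ab=0$.
Up to scaling of the coordinates, its generating function is $g=\sum_{i,j=1}^3b_{ij}x_ix_j$.
The restriction of $g$ to the hyperplane $b_{11}=x_1$ has linearly independent partial derivatives.
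So a dense open subset of $M(S)$ is a $(16,24,26)$-manifold.
Put
\[ \Psi(a,b)=\bigl(\operatorname{adj}a,\ \tfrac12\tr(ab)\,a-aba\bigr). \]
Then $(\det a)^{-1/2}\Psi$ is the cotangent lift of $a\mapsto(\det a)^{1/2}a^{-1}$.
So $\Psi$ induces a contact transformation, which is not projective because $\det a$ is not a square.

Let $(a_0,b_0)\in\hat S$ with $\tr(ab_0)=\tr(a_0b)$.
We have $a_0b_0=b_0a_0=0$ and $a_0ba_0=\tr(a_0b)a_0$.
It follows that $\Psi(a+ta_0,b+tb_0)$ is affine in $t$.
As in Subsection \ref{sec:jordan}, we obtain a second embedding.
However, $S$ spans $\PP V$, and its secant lines lie in $\{\det a=0\}$.
So $S$ is not a cone, and by Lemma \ref{lem:secant} it is not of the form $Z_J$ with $J$ a Jordan cubic.
By Theorem \ref{thm:image}, $M(S)$ is nowhere isomorphic to either of the exceptions in Theorem \ref{thm:rigid}.
The Hessian hypothesis of that theorem therefore cannot be dropped.

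\end{document}
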